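\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BV}{\dot{BV}(\mathbb{R}^N)}
\newcommand{\Lloc}{L^{1}_{\mathrm{loc}}}

\begin{document}

\title[Profile decomposition in BV]{A short proof of the profile decomposition in spaces of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded sequence in $\BV$ has a subsequence which, up to a remainder vanishing in $L^{N/(N-1)}$, is a sum of translated and dilated copies of fixed functions. We give a short proof of this theorem of Adimurthi and Tintarev. Cocompactness of the Sobolev imbedding is obtained from the Sobolev inequality on a cube by one application of Fubini's theorem, with no truncations, chain rule or covering theorem. The profiles are defined all at once, as limits along an ultrafilter, so that no induction is needed. We also prove the version of the theorem for Carnot groups.
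\end{abstract}

\maketitle

\section{Introduction}

When a non-compact group acts by isometries on two Banach spaces $X\hookrightarrow Y$, the imbedding is usually not compact, since a single vector can be carried to infinity by the group. A profile decomposition says that nothing else goes wrong: every bounded sequence in $X$ has a subsequence of the form $\sum_n g_k^{(n)}w^{(n)}+r_k$, where the \emph{profiles} $w^{(n)}$ do not depend on $k$, the group elements $g_k^{(n)}$ move away from each other, and $r_k\to0$ in $Y$.

Such decompositions go back to the work of Struwe \cite{Struwe} on Palais--Smale sequences. Arbitrary bounded sequences in $\dot H^{1,p}(\R^N)$, $1<p<N$, were treated by Solimini \cite{Solimini}, and fractional spaces by G\'erard \cite{Gerard} and Jaffard \cite{Jaffard}. Abstract versions can be found in \cite{TF,Tao,ST}. For $p=1$ a profile may have jumps, and the natural space is $\BV$. The theorem in this case is due to Adimurthi and Tintarev \cite{AT}, whose method was later used by Zhao \cite{Zhao} for imbeddings into Lorentz spaces.

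The proof in \cite{AT} has two parts. The first is cocompactness: a sequence without profiles vanishes in $L^{N/(N-1)}$. It is proved for sequences bounded in $L^1\cap L^\infty$ by summation over a lattice, and the general case is reduced to this one by truncating at all dyadic heights and summing with the help of the chain rule. In the second part, nearly largest profiles are subtracted one at a time, each on a new subsequence. Their separation is proved along the way, and the process is completed by diagonalization. We replace both parts.

For the first part we prove the refined Sobolev inequality \eqref{eq:refined}. The inequality itself is known. It follows from Besov space estimates obtained by wavelets in \cite{CDPX,CDDD}, and by the heat semigroup and truncations in Ledoux \cite{Ledoux}. For its analogues with $p>1$ see \cite{PP,VS}. Our proof, which we have not seen elsewhere, does not decompose the function at all. We center at each point a cube of fixed $L^{N/(N-1)}$-mass, observe that it carries a definite amount of variation, and integrate over the center. The use of cubes or balls of fixed mass is borrowed from Rozenblum \cite{Rozenblum} and Nam \cite{Nam}, who combine it with the Besicovitch covering theorem. In place of that theorem we use an observation of Stone from nearest neighbor statistics (\cite{Stone}, \cite[Chapter 11]{DGL}), which for cubes is proved in three sentences.

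For the second part we take limits along an ultrafilter. This idea comes from Tao's nonstandard treatment of the Hilbert space case \cite[Section 4.5]{Tao}; compare also the complete systems of profiles in \cite{DS}. Every sequence of rescalings then has a profile, and separation of profiles holds by definition. The approach suits $\BV$ particularly well, because the norms of the profiles are summable and all of them can be subtracted in one step.

Section 2 lists the basic properties of $\BV$ that we use. Section 3 proves cocompactness, and Section 4 the profile decomposition. Section 5 deals with Carnot groups. The main result is Theorem \ref{thm:pd}, which is \cite[Theorem 4.1]{AT} with two notational corrections explained in Remark \ref{rem:notation}.

\section{The space $\BV$}

Throughout, $N\ge2$ and $1^*=\frac N{N-1}$. All cubes have edges parallel to the axes.

\begin{defn}\label{def:bv}
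A function $u\in\Lloc(\R^N)$ belongs to $\BV$ if the sets $\{|u|>t\}$, $t>0$, have finite measure and the distributional gradient $Du$ is a finite vector measure. We write $\|Du\|_A=|Du|(A)$ and $\|Du\|=|Du|(\R^N)$. Weak convergence $u_k\rightharpoonup u$ means that $u_k\to u$ in $\Lloc$ and $Du_k\to Du$ weakly-star as finite measures.
\end{defn}

With the norm $\|Du\|$ this is a Banach space. Let $\D$ be the group of operators
\[
g[j,y]u=2^{(N-1)j}u(2^j(\cdot-y)),\qquad j\in\Z,\ y\in\R^N.
\]
For $g=g[j,y]$ we set $|g|=|j|+|y|$ and $\hat g(x)=y+2^{-j}x$. The map $g\mapsto\hat g$ is a homomorphism, and
\begin{equation}\label{eq:law}
g[j,y]^{-1}g[j',y']=g[j'-j,\,2^j(y'-y)].
\end{equation}
In particular, products and inverses of $|\cdot|$-bounded subsets of $\D$ are bounded.

We use five properties. The first is a change of variables, and the next two are textbook facts \cite[Chapter 3]{AFP}.

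\begin{enumerate}
\item \emph{Invariance.} Each $g=g[j,y]$ is an isometry of $\BV$ and of $L^{1^*}$, and for Borel sets $A$
\[
\|D(g^{-1}u)\|_A=\|Du\|_{\hat gA},\qquad \int_A|g^{-1}u|=2^j\int_{\hat gA}|u|.
\]

\item \emph{Sobolev inequalities.} There is $C_0=C_0(N)$ such that $\|u\|_{1^*}\le C_0\|Du\|$ and, for every open cube $Q$ of side $\ell$,
\[
\|u\|_{L^{1^*}(Q)}\le C_0\Big(\|Du\|_Q+\frac1\ell\int_Q|u|\Big).
\]

\item \emph{Compactness.} Closed balls of $\BV$ are compact in the metrizable space $\Lloc$. For open $U$, the functional $\|Du\|_U$ is lower semicontinuous in $\Lloc$. A sequence converges weakly if and only if it is bounded and converges in $\Lloc$.

\item \emph{For fixed $w\in\BV$, $gw\to0$ in $\Lloc$ as $|g|\to\infty$.} Let $B$ be a ball. Since $\int_B|gw|\le|B|^{1/N}\|w\|_{1^*}$, it suffices by density in $L^{1^*}$ to consider bounded $w$ with compact support. Then $\int_B|g[j,y]w|\le C\min\{2^{-j},2^{(N-1)j}\}$, and for each $j$ the integral is zero when $|y|$ is large.

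\item \emph{For $w\in\BV$ the measure $Dw$ has no atoms.} Take $\eta\in C_0^\infty(B_1(0))$ with $\eta(0)=1$. Testing $Dw$ with $\eta((\cdot-z)/\rho)$ gives
\[
|Dw(\{z\})|\le\lim_{\rho\to0}\|\nabla\eta\|_N\|w\|_{L^{1^*}(B_\rho(z))}=0.
\]
\end{enumerate}

\section{Cocompactness of the imbedding into $L^{1^*}(\R^N)$}

\begin{defn}
The \emph{concentration} of $u\in\BV$ is the Morrey norm
\[
M(u)=\sup_{g\in\D}\int_{(0,1)^N}|g^{-1}u|.
\]
\end{defn}

By H\"older's inequality $M(u)\le\|u\|_{1^*}$. Any cube $Q$ of side $\ell$ lies in a cube of side $2^{-j}<2\ell$, so property (1) gives $\frac1\ell\int_Q|u|\le2M(u)$.

\begin{thm}\label{thm:refined}
There is $C=C(N)$ such that for all $u\in\BV$
\begin{equation}\label{eq:refined}
\int|u|^{1^*}\le C\,M(u)^{1^*-1}\|Du\|.
\end{equation}
\end{thm}

\begin{proof}
Let $u\ne0$, and set $M=M(u)>0$, $\varepsilon=3C_0M$ and $d\mu=|u|^{1^*}dx$. If $\|u\|_{1^*}\le\varepsilon$, then $\int|u|^{1^*}\le\varepsilon^{1^*-1}C_0\|Du\|$ and we are done. Otherwise, for each $x\in\R^N$ let $Q_x$ be the smallest open cube centered at $x$ with $\mu(Q_x)=\varepsilon^{1^*}$. Property (2) gives $\varepsilon\le C_0(\|Du\|_{Q_x}+2M)$, that is,
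\begin{equation}\label{eq:lower}
\|Du\|_{Q_x}\ge M\qquad\text{for every }x.
\end{equation}
On the other hand,
\begin{equation}\label{eq:upper}
\mu\{x:\ y\in Q_x\}\le2^N\varepsilon^{1^*}\qquad\text{for every }y.
\end{equation}
Indeed, if $y\in Q_x$ and $x\ne y$, then $x$ lies in a closed cube of side $|x-y|_\infty$ with a vertex at $y$. This cube is contained in $Q_x$, so its $\mu$-measure is at most $\varepsilon^{1^*}$. The cubes with a vertex at $y$ and measure at most $\varepsilon^{1^*}$ form $2^N$ nested families, one in each orthant, and the union of each family has measure at most $\varepsilon^{1^*}$.

The set $\{(x,y):y\in Q_x\}$ is open, since it is defined by the inequality $\mu\{z:|z-x|_\infty\le|y-x|_\infty\}<\varepsilon^{1^*}$. By \eqref{eq:lower}, Fubini's theorem and \eqref{eq:upper},
\begin{align*}
M\int|u|^{1^*}&\le\int\|Du\|_{Q_x}\,d\mu(x)\\
&=\int\mu\{x:y\in Q_x\}\,d|Du|(y)\le2^N(3C_0M)^{1^*}\|Du\|.\qedhere
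\end{align*}
\end{proof}

\begin{cor}[{\cite[Theorem 3.2]{AT}}]\label{cor:coco}
The imbedding $\BV\hookrightarrow L^{1^*}(\R^N)$ is cocompact: if $g_ku_k\rightharpoonup0$ for every sequence $(g_k)\subset\D$, then $\|u_k\|_{1^*}\to0$.
\end{cor}

\begin{proof}
The sequence is bounded by property (3). Choosing $g_k$ so that $M(u_k)\le2\int_{(0,1)^N}|g_ku_k|$, we get $M(u_k)\to0$, and \eqref{eq:refined} applies.
\end{proof}

\section{The profile decomposition}

\begin{thm}\label{thm:pd}
Every bounded sequence in $\BV$ has a subsequence $(u_k)$ for which there are $w^{(n)}\in\BV$ and $g_k^{(n)}=g[j_k^{(n)},y_k^{(n)}]\in\D$, $n\in\N$, with $g_k^{(1)}=\mathrm{id}$, such that, as $k\to\infty$,
\begin{gather}
\big|(g_k^{(m)})^{-1}g_k^{(n)}\big|\to\infty\quad\text{for }m\ne n,\label{eq:sep}\\
(g_k^{(n)})^{-1}u_k\rightharpoonup w^{(n)},\label{eq:profile}\\
r_k:=u_k-\sum_ng_k^{(n)}w^{(n)}\to0\quad\text{in }L^{1^*}.\label{eq:vanish}
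\end{gather}
The series converges in $\BV$ absolutely and uniformly in $k$, and
\begin{equation}\label{eq:norms}
\sum_n\|Dw^{(n)}\|+o(1)\le\|Du_k\|\le\sum_n\|Dw^{(n)}\|+\|Dr_k\|.
\end{equation}
\end{thm}

\begin{proof}
Let $(u_k)$ be the given sequence, and fix a free ultrafilter $\omega$ on $\N$. In steps 1--3 all limits in $k$ are taken along $\omega$, and ``for almost all $k$'' means for a set of $k$ belonging to $\omega$. Thus every sequence in a compact metric space has a limit.

\smallskip
1. \emph{The profiles.} Call two sequences $(g_k),(h_k)\subset\D$ equivalent if $\lim|g_k^{-1}h_k|<\infty$. In each equivalence class $\alpha$ choose a sequence $(g_k^\alpha)$, taking the constant sequence $\mathrm{id}$ in its own class. By properties (1) and (3), the limit
\[
w^\alpha=\lim\,(g_k^\alpha)^{-1}u_k
\]
exists in $\Lloc$ and belongs to $\BV$.

\smallskip
2. \emph{Their norms.} We claim that
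\begin{equation}\label{eq:sum}
\sum_\alpha\|Dw^\alpha\|\le\lim\|Du_k\|.
\end{equation}
It suffices to sum over a finite set $A$ of classes. For each pair of distinct classes in $A$ write $(g_k^\alpha)^{-1}g_k^\beta=g[i_k,z_k]$, ordering the pair so that $i_k\ge0$ for almost all $k$. As the classes are distinct, either $|z_k|\to\infty$, or $z_k$ tends to a point $z$ and $i_k\to+\infty$. Let $F$ be the finite set of points $z$ so obtained, and let $U$ be a bounded open set with $\overline U\cap F=\emptyset$.

The set $(\hat g_k^\alpha)^{-1}\hat g_k^\beta U$ lies within distance $C_U2^{-i_k}$ of $z_k$, so in both cases it misses $U$ for almost all $k$. Hence the sets $\hat g_k^\alpha U$, $\alpha\in A$, are pairwise disjoint for almost all $k$, and by properties (3) and (1)
\[
\sum_{\alpha\in A}\|Dw^\alpha\|_U\le\lim\sum_{\alpha\in A}\|Du_k\|_{\hat g_k^\alpha U}\le\lim\|Du_k\|.
\]
Letting $U$ increase to the complement of $F$ and using property (5), we obtain \eqref{eq:sum}.

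\smallskip
3. \emph{The remainder.} By \eqref{eq:sum}, at most countably many $w^\alpha$ are nonzero. Since $\|D(g_k^\alpha w^\alpha)\|=\|Dw^\alpha\|$, the series in
\[
r_k=u_k-\sum_\alpha g_k^\alpha w^\alpha
\]
converges in $\BV$ absolutely and uniformly in $k$, and $(r_k)$ is bounded. For every class $\beta$,
\begin{equation}\label{eq:noprofile}
(g_k^\beta)^{-1}r_k=\big((g_k^\beta)^{-1}u_k-w^\beta\big)-\sum_{\alpha\ne\beta}(g_k^\beta)^{-1}g_k^\alpha w^\alpha\to0\quad\text{in }\Lloc,
\end{equation}
because the last series converges in $L^{1^*}$ uniformly in $k$ and each of its terms tends to zero by property (4).

Choose $h_k\in\D$ with $M(r_k)\le2\int_{(0,1)^N}|h_k^{-1}r_k|$, and let $\beta$ be the class of $(h_k)$. Since $\lim|(g_k^\beta)^{-1}h_k|<\infty$, property (1) gives a constant $C$ and a ball $B$ such that $M(r_k)\le C\int_B|(g_k^\beta)^{-1}r_k|$ for almost all $k$. Thus $M(r_k)\to0$ by \eqref{eq:noprofile}, and $\|r_k\|_{1^*}\to0$ by \eqref{eq:refined}.

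\smallskip
4. \emph{The subsequence.} There are infinitely many classes, since the sequences $(g[nk,0])_k$, $n\in\N$, are pairwise inequivalent. We can therefore list distinct classes $\alpha_1,\alpha_2,\dots$, beginning with that of $\mathrm{id}$ and including all those with $w^\alpha\ne0$. Put $g_k^{(n)}=g_k^{\alpha_n}$ and $w^{(n)}=w^{\alpha_n}$.

We now have countably many sequences in metric spaces that converge along $\omega$: those in \eqref{eq:sep} (in $[0,\infty]$), in \eqref{eq:profile} (in $\Lloc$) and in \eqref{eq:vanish}, together with $\|Du_k\|$. For almost all $k$, the first $i$ of them are within $1/i$ of their limits. Choose such an index $k_i>k_{i-1}$. Along $(k_i)$ all these limits hold in the usual sense, and the convergence in \eqref{eq:profile} is weak by property (3). Finally, \eqref{eq:norms} follows from \eqref{eq:sum} and the triangle inequality.
\end{proof}

\begin{rem}\label{rem:notation}
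By \eqref{eq:law}, condition \eqref{eq:sep} reads
\[
|j_k^{(n)}-j_k^{(m)}|+2^{j_k^{(m)}}|y_k^{(n)}-y_k^{(m)}|\to\infty.
\]
The arXiv version of \cite{AT} writes $g[-j,-y]$ for $g[j,y]^{-1}$ and omits the factor $2^{j_k^{(m)}}$. This factor is needed. For $u_k=g[k,0]w+g[k,a]w$ with $w\ne0$ and $a\ne0$, two nonzero profiles are required, while by property (4) a nonzero profile can occur only with $j_k-k$ and $y_k$ bounded.

The condition does hold as printed in \cite{AT} if shifts are measured by $\tilde y=2^jy$, so that the operators become $u\mapsto2^{(N-1)j}u(2^j\cdot-\tilde y)$. To see this, fix one representative of each class of integer sequences modulo sequences bounded along $\omega$, with $0$ representing its own class. A bounded change of $(j_k)$ does not change the class of $(g[j_k,y_k])$, so in step 1 we may take all scales $(j_k^\alpha)$ among these representatives. Then for any $m,n$ either $j_k^{(n)}\equiv j_k^{(m)}$ or $|j_k^{(n)}-j_k^{(m)}|\to\infty$. Including the latter limits in step 4, we obtain $|j_k^{(n)}-j_k^{(m)}|+|\tilde y_k^{(n)}-\tilde y_k^{(m)}|\to\infty$ for $m\ne n$.
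\end{rem}

\section{Profile decomposition on Carnot groups}

Let $G$ be a Carnot group with identity $e$, dilations $\delta_t$ and homogeneous dimension $\nu\ge2$, and now let $1^*=\frac\nu{\nu-1}$. Balls are taken in the left-invariant Carnot--Carath\'eodory distance $d$ and have Haar measure $|B_r(x)|=cr^\nu$. The space $\dot{BV}(G)$ is given by Definition \ref{def:bv}, with $Du$ the horizontal gradient. The group $\D$ consists of the operators $g=g[j,y]$, $j\in\Z$, $y\in G$, where
\[
\hat g(x)=y\,\delta_{2^{-j}}x,\qquad gu=2^{(\nu-1)j}u\circ\hat g^{-1},\qquad|g|=|j|+d(e,y).
\]
Formula \eqref{eq:law} holds with $\delta_{2^j}(y^{-1}y')$ in place of $2^j(y'-y)$.

We take the following standard facts from Garofalo and Nhieu \cite{GN}: the Sobolev inequality $\|u\|_{1^*}\le C\|Du\|$, the compactness and semicontinuity in property (3), and the Poincar\'e inequality and coarea formula
\[
\int_B|f-f_B|\le Cr\|Df\|_B,\qquad\|Du\|=\int_\R\|D\chi_{\{u>t\}}\|\,dt.
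\]
Here $B$ is a ball of radius $r$, $f\in BV(B)$, and $f_B$ is the mean of $f$ over $B$. Properties (1), (4) and (5) hold with the same proofs, with $\nu$ in place of $N$ and with the test function $\eta(\delta_{1/\rho}(z^{-1}x))$ in (5). In the definition of $M(u)$ we replace the unit cube by $B_1(e)$, so that $\int_{B_r(x)}|u|\le2rM(u)$ for all $x$ and $r$.

\begin{thm}[{\cite[Section 6]{AT}}]
Theorem \ref{thm:refined}, Corollary \ref{cor:coco} and Theorem \ref{thm:pd} hold in $\dot{BV}(G)$, with $C$ depending on $G$.
\end{thm}

\begin{proof}
The proofs of Corollary \ref{cor:coco} and Theorem \ref{thm:pd} use only the properties just listed and \eqref{eq:refined}. They apply as written, with $B_1(e)$ for $(0,1)^N$ and $e$ for the origin. It remains to prove \eqref{eq:refined}. Orthants are no longer available, so we use a level set argument in the manner of \cite{CSC,Ledoux}. (It also works in $\R^N$, at the cost of the coarea formula.)

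Let $M=M(u)>0$, $t>0$ and $E=\{u>t\}$, and define $r$ by $ctr^{\nu-1}=4M$. Every ball $B$ of radius $r$ satisfies $|E\cap B|\le2rM/t=|B|/2$. Hence, if $\|D\chi_E\|<\infty$,
\[
|E\cap B|\le\int_B|\chi_E-(\chi_E)_B|\le Cr\|D\chi_E\|_B.
\]
Integration over the center of $B$ gives $|E|\le Cr\|D\chi_E\|$. Since $r=(4M/ct)^{1^*-1}$, this means that
\[
t^{1^*-1}|\{u>t\}|\le CM^{1^*-1}\|D\chi_{\{u>t\}}\|.
\]
Integrating over $t>0$, and adding the same estimate for $-u$, we obtain \eqref{eq:refined}.
\end{proof}

\begin{rem}
The shifts used in \cite[Section 6]{AT} are $\eta=\delta_{2^j}(y^{-1})$. With the scales chosen as in Remark \ref{rem:notation}, condition \eqref{eq:sep} takes the form stated there, namely $|j_k^{(n)}-j_k^{(m)}|+|\exp^{-1}(\eta_k^{(n)}(\eta_k^{(m)})^{-1})|\to\infty$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} Adimurthi and C. Tintarev, \emph{Defect of compactness in spaces of bounded variation}, J. Funct. Anal. \textbf{271} (2016), 37--48. Statements are numbered as in arXiv:1408.4583.

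\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore, \emph{Harmonic analysis of the space BV}, Rev. Mat. Iberoamericana \textbf{19} (2003), 235--263.

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev and H. Xu, \emph{Nonlinear approximation and the space $BV(\R^2)$}, Amer. J. Math. \textbf{121} (1999), 587--628.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{DS} G. Devillanova and S. Solimini, \emph{Some remarks on profile decomposition theorems}, Adv. Nonlinear Stud. \textbf{16} (2016), 795--805.

\bibitem{DGL} L. Devroye, L. Gy\"orfi and G. Lugosi, \emph{A Probabilistic Theory of Pattern Recognition}, Springer, 1996.

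\bibitem{GN} N. Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. \textbf{49} (1996), 1081--1144.

\bibitem{Gerard} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998), 213--233.

\bibitem{Jaffard} S. Jaffard, \emph{Analysis of the lack of compactness in the critical Sobolev embeddings}, J. Funct. Anal. \textbf{161} (1999), 384--396.

\bibitem{Ledoux} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. \textbf{10} (2003), 659--669.

\bibitem{Nam} P. T. Nam, \emph{A proof of the Lieb--Thirring inequality via the Besicovitch covering lemma}, arXiv:2206.15368.

\bibitem{PP} G. Palatucci and A. Pisante, \emph{Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 799--829.

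\bibitem{Rozenblum} G. V. Rozenblum, \emph{Distribution of the discrete spectrum of singular differential operators}, Izv. Vyssh. Uchebn. Zaved. Mat. (1976), no. 1, 75--86.

\bibitem{Solimini} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

\bibitem{ST} S. Solimini and C. Tintarev, \emph{Concentration analysis in Banach spaces}, Commun. Contemp. Math. \textbf{18} (2016), 1550038.

\bibitem{Stone} C. J. Stone, \emph{Consistent nonparametric regression}, Ann. Statist. \textbf{5} (1977), 595--645.

\bibitem{Struwe} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

\bibitem{Tao} T. Tao, \emph{Compactness and Contradiction}, American Mathematical Society, 2013.

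\bibitem{TF} K. Tintarev and K.-H. Fieseler, \emph{Concentration Compactness: Functional-Analytic Grounds and Applications}, Imperial College Press, 2007.

\bibitem{VS} J. Van Schaftingen, \emph{Interpolation inequalities between Sobolev and Morrey--Campanato spaces: a common gateway to concentration-compactness and Gagliardo--Nirenberg interpolation inequalities}, arXiv:1308.1794.

\bibitem{Zhao} L. Zhao, \emph{Cocompact imbedding theorem for functions of bounded variation into Lorentz spaces}, arXiv:2112.02327.

\end{thebibliography}

\end{document}
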